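\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The Brownian Rough Path in Arbitrary Lattice Norms:\\ Regularity, Support and Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
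\maketitle

\begin{abstract}
Let $\bX$ be the rough path above fractional Brownian motion with Hurst index $H\in(1/4,1)$. For $H=1/2$ this is Brownian motion with its L\'evy area. We measure the increments of $\bX$ in an arbitrary monotone, lower semicontinuous norm, and show that they have the same size as those of one scalar coordinate, up to a constant that does not depend on the norm.

As a first application, we determine the norms in which the support theorem holds. In the remaining norms for which $\bX$ is finite, we find the exact radius above which balls around Cameron--Martin paths have positive probability. Secondly, Schilder's theorem holds for $\bX$ if and only if the scalar process has finite norm. This includes the L\'evy modulus, the Besov--Orlicz norm and Taylor's exact variation, all at the critical exponent. The regularity, support and large deviation theorems pass to solutions of rough differential equations.
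\end{abstract}

\section{Introduction}

The theory of rough paths, due to Lyons \cite{Ly}, gives a pathwise meaning to
\begin{equation}\label{rde}
dy_t=V_0(y_t)\,dt+\sum_{i=1}^d V_i(y_t)\,dx^i_t
\end{equation}
for signals as irregular as Brownian motion. One replaces $x$ by a path $\bx$ in a nilpotent group, which records the first iterated integrals of $x$, and the solution then depends continuously on $\bx$. A limit theorem for the lifted noise therefore passes to all equations (\ref{rde}) at once. Its strength depends on the topology in which it is proved.

Ledoux, Qian and Zhang \cite{LQZ} obtained the Stroock--Varadhan support theorem and the Freidlin--Wentzell estimates in this way, in $p$-variation. Friz and Victoir \cite{FV05} proved both for the Brownian rough path in the modulus distances
\[
d_\varphi(\bx,\by)=\sup_{s<t}\frac{\|\bx_{s,t}^{-1}\otimes\by_{s,t}\|}{\varphi(t-s)},
\]
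with $\varphi^p$ convex for some $p\in(2,3)$ and
\begin{equation}\label{subcrit}
\sqrt{u\log(1/u)}/\varphi(u)\to0\qquad(u\to0).
\end{equation}
This excludes L\'evy's modulus itself. Besov--Orlicz norms were also left aside in \cite{FV05}.

Later work has taken two directions. The two theorems were extended to fractional and other Gaussian rough paths, in topologies below the critical regularity \cite{MS06,FV07,FVb}. The critical regularity was established one space at a time: exact variation by Friz and Oberhauser \cite{FO}, Besov spaces by Friz and Seeger \cite{FS}, Besov--Orlicz spaces for $H>1/3$ by \v{C}oupek, Hendrych and Slav\'ik \cite{CHS}, and weighted Besov spaces by Gupta \cite{Gu}. We know of no large deviation principle for the rough path in these critical topologies.

Throughout, $\bX$ is the rough path above a $d$-dimensional fractional Brownian motion $X$ with $H\in(1/4,1)$, the whole range of the canonical lift \cite{CQ}. We write $b$ for the first coordinate of $X$. Our results are the following.

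\medskip
(a) We work with an arbitrary \emph{gauge} $N$, that is, a monotone, sublinear, lower semicontinuous functional of nonnegative functions of $(s,t)$. No convex modulus, scaling or translation invariance is assumed. The norms mentioned above are all of this kind.

\medskip
(b) For every gauge and every $q\ge1$ (Theorem \ref{comparison}),
\[
\big\|N(|b_{s,t}|)\big\|_{L^q}\le\big\|N(\|\bX_{s,t}\|)\big\|_{L^q}\le C\,\big\|N(|b_{s,t}|)\big\|_{L^q},
\]
where $C$ depends neither on $N$ nor on $q$. Hence every almost sure regularity statement about the increments of $b$ holds for $\bX$, and also for solutions of (\ref{rde}) (Theorem \ref{regularity}).

\medskip
(c) If $N(|b_{s,t}|)<\infty$, the contribution of short intervals to $N(\|\bX_{s,t}\|)$ tends to a constant $\kappa$. We show that $\kappa$ is \emph{exactly} the essential infimum of the distance from $\bX$ to any given Cameron--Martin path. The support theorem holds if $\kappa=0$, and in every other case the support is empty (Theorem \ref{support}). In particular (\ref{subcrit}) is necessary for the support theorem of \cite{FV05}.

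For linear Gaussian seminorms, the existence of such a threshold is classical; see \cite{HSD}. A support theorem for diffusions, without their areas, in spaces of Besov--Orlicz type is in \cite{Me}.

\medskip
(d) Schilder's theorem holds for $\bX$ in the distance defined by $N$ if and only if $N(|b_{s,t}|)<\infty$ almost surely, and the Freidlin--Wentzell theorem then holds too (Theorem \ref{ldp}). Thus (\ref{subcrit}) is not needed for large deviations. The sharp condition is that the ratio in (\ref{subcrit}) stay bounded.

That separability is inessential for the linear Schilder theorem goes back to Ben Arous and Ledoux \cite{BL}. For diffusions in spaces of Besov--Orlicz type see \cite{ENO}.

\medskip
We decompose $X$ into independent scales with finite range of dependence. This is a standard device, related to the micropulses of \cite{CM} and the wavelet method of \cite{CKR}. Randomization by signs is also standard \cite{LT}. From \cite{FV05,MS94} we take the plan of proving a support theorem by removing a smooth part of the noise. The new steps are the comparison in (b) and a gradual removal of the coarse scales (Lemma \ref{switch}), which gives the exact constant in (c).

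The letter $C$ denotes constants whose value may change. They depend only on $H$, $d$, the exponent $\alpha$ and the function $\phi$ fixed below, unless a subscript indicates more.

\section{Rough paths}

\subsection{H\"older Rough Paths}

Fix $\alpha\in(1/4,H\wedge1/2)$ and put $p=1/\alpha$. We use the free nilpotent group of step $[p]$ over $\R^d$, with Carnot--Carath\'eodory norm $\|\cdot\|$ and distance $d(g,h)=\|g^{-1}\otimes h\|$. Dilation by $\lambda$ is written $\lambda g$. For paths in this group, let $\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$ and
\[
d_{\alpha;I}(\bx,\by)=\sup_{s<t\in I}\frac{d(\bx_{s,t},\by_{s,t})}{(t-s)^\alpha},\qquad
\|\bx\|_{\alpha;I}=\sup_{s<t\in I}\frac{\|\bx_{s,t}\|}{(t-s)^\alpha}.
\]
We omit $I$ when $I=[0,1]$. Let $S(x)$ be the lift of $x$ by Young integration. Let $\cC(\R^d)$ be the $d_\alpha$-closure of the lifts of smooth paths; it is a Polish space.

On $\Delta=\{(s,t):0\le s<t\le1\}$ we consider the functions
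\[
\ell=t-s,\qquad |x|:(s,t)\mapsto|x_t-x_s|,\qquad \|\bx\|:(s,t)\mapsto\|\bx_{s,t}\|,
\]
and
\[
\Omega(\bx)_{s,t}=(t-s)^\alpha\|\bx\|_{\alpha;[s,t]}.
\]
If $\bx$ lies above $x$, then $|x|\le\|\bx\|\le\Omega(\bx)$. Moreover $\Omega(\bx)_{s,t}$ dominates the $p$-variation of $\bx$ on $[s,t]$. For an interval $I$ we write $|f|_I=\sup_I|f|$.

\subsection{Gauges}

\begin{definition}
A gauge is a functional $N(F)=\sup_k\int_\Delta F\,d\mu_k\in[0,\infty]$ of nonnegative Borel functions $F$, where $(\mu_k)$ is a countable family of finite positive measures on $\Delta$. We set $N_\delta(F)=N(F1_{\ell<\delta})$, which is again a gauge, and
\[
d_N(\bx,\by)=N\big((s,t)\mapsto d(\bx_{s,t},\by_{s,t})\big),\qquad D_N=d_\alpha+d_N .
\]
\end{definition}

This form is no restriction. Suppose that $N$ is monotone and sublinear on nonnegative continuous functions, and lower semicontinuous for locally uniform convergence. Then $F\mapsto N(|F|)$ is a lower semicontinuous seminorm on the separable space $C(\Delta)$. It is therefore the supremum of countably many integrals against compactly supported signed measures. By monotonicity we may replace these by their total variations.

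\begin{example}\label{examples}
The following are gauges.

(i) $N(F)=\sup F_{s,t}/\varphi(t-s)$, for $\varphi$ positive and continuous on $(0,1]$. Here $d_N=d_\varphi$. For the moduli of \cite{FV05}, $D_N$ is equivalent to $d_\varphi$.

(ii) $N(F)=\sup_{0<u<1}u^{-H}\|F_{\cdot,\cdot+u}\|_{L^{\Phi}[0,1-u]}$ with $\Phi(x)=e^{x^2}-1$, the critical Besov--Orlicz norm.

(iii) $N(F)=\inf\{c>0:\sup_{(t_i)}\sum_i\psi(F_{t_i,t_{i+1}}/c)\le1\}$, the $\psi$-variation norm. Here $\psi$ is convex and increasing, $\psi(0)=0$, and the supremum runs over dissections of $[0,1]$.
\end{example}

The metric $D_N$ may take the value $\infty$. By Fatou's lemma, $N(\Omega(\cdot))$, $N(\|\cdot\|)$ and $d_N(\cdot,\by)$ are lower semicontinuous on $\cC(\R^d)$, hence Borel. Treating short and long intervals separately gives
\begin{equation}\label{split}
d_N(\bx,\by)\le N_\delta(\|\bx\|)+N_\delta(\|\by\|)+\delta^{-H}N(\ell^H)\,d_\alpha(\bx,\by).
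\end{equation}

\subsection{The Translation Operator}

For $f\in C^1$, the translation $T_f$ extends $S(x)\mapsto S(x+f)$. The map $(\bx,f)\mapsto T_f\bx$ is bounded and uniformly continuous on bounded subsets of $\cC(\R^d)\times C^1$. It commutes with dilations, restrictions and affine time changes \cite[Chapter 9]{FVb}.

\begin{lemma}
For all $s<t$ and $\eta>0$,
\begin{align}
\Omega(T_f\bx)_{s,t}&\le C\big(\Omega(\bx)_{s,t}+\ell|\dot f|_{[s,t]}\big),\label{T1}\\
d\big((T_f\bx)_{s,t},(T_g\by)_{s,t}\big)&\le\eta\big(\Omega(\bx)_{s,t}+\ell|\dot f|_{[s,t]}\big)\notag\\
&\quad+C_\eta\big(\ell^\alpha d_{\alpha;[s,t]}(\bx,\by)+\ell|\dot f-\dot g|_{[s,t]}\big).\label{T2}
\end{align}
In particular,
\begin{equation}\label{T3}
\big|\,\|(T_g\bx)_{s,t}\|-\|\bx_{s,t}\|\,\big|\le\eta\,\Omega(\bx)_{s,t}+C_\eta\,\ell|\dot g|_{[s,t]}.
\end{equation}
\end{lemma}

\begin{proof}
By a time change we may take $[s,t]=[0,1]$. All terms are homogeneous of degree one under dilation, so (\ref{T1}) follows from boundedness.

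Call $A$ and $B$ the two brackets in (\ref{T2}), and normalize so that $A+B=1$. The left side is then at most $C$. By uniform continuity there is $B_\eta\in(0,1/2]$ such that it is at most $\eta/2\le\eta A$ when $B\le B_\eta$. Otherwise it is at most $CB/B_\eta$.
\end{proof}

\subsection{The It\^o Map}

Let $V_0,\dots,V_d$ be $\mathrm{Lip}^\gamma$ vector fields on $\R^e$ with $\gamma>p$, and fix an initial point. Let $\bF:\cC(\R^d)\to\cC(\R^e)$ send $\bx$ to the increments of the solution of (\ref{rde}), together with their iterated integrals. The identity map is a special case.

We use two standard facts \cite[Chapter 10]{FVb}. First, $\bF$ is uniformly continuous on bounded sets. Secondly, on bounded sets $\|\bF(\bx)_{s,t}\|$ is at most a constant times the $p$-variation on $[s,t]$ of the driver $(t,\bx_t)$. By (\ref{T1}), this gives
\begin{equation}\label{ito}
\|\bF(\bx)\|\le C_{R,V}\big(\Omega(\bx)+\ell\big)\quad\text{on }\Delta,\quad\text{if }\|\bx\|_\alpha\le R.
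\end{equation}

\section{The Enhanced Fractional Brownian Motion}

\subsection{Decomposition into Layers}

Let $\phi\ge0$ be smooth, supported in $[-1,1]$ and positive on $[-1/2,1/2]$. Let $W$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$ with intensity $r^{-2}du\,dr$. For $i\in\mathbb Z$ define the layer
\[
Y^i_t=\int_{2^{-i-1}<r\le2^{-i}}r^H\phi\Big(\frac{t-u}{r}\Big)\,W(du,dr).
\]
The layers are independent, smooth and stationary. The restriction of $Y^i$ to an interval $I$ depends only on the noise in $(I+[-2^{-i},2^{-i}])\times(2^{-i-1},2^{-i}]$. For all $a\in\R$ and $j\in\mathbb Z$,
\begin{equation}\label{scaling}
\big(Y^{i+j}_{a+2^{-j}t}\big)_{i,t}\overset{\rm law}{=}\big(2^{-jH}Y^i_t\big)_{i,t}.
\end{equation}

Put $X_t=\sum_i(Y^i_t-Y^i_0)$ and $\chi(x)=\int(\phi(x+v)-\phi(v))^2dv\le C(1\wedge x^2)$. Each coordinate of $X_t-X_s$ has variance $|t-s|^{2H}\int_0^\infty x^{-2H-1}\chi(x)\,dx$. We normalize $\phi$ so that the integral is $1$. Then $X$ is a standard fractional Brownian motion.

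For weights $w\in[0,1]^{\mathbb Z}$, put $X^w_t=\sum_iw_i(Y^i_t-Y^i_0)$. We write $X^{w,<j}$, $X^{w,\ge j}$ and $X^{w,[j,k)}$ for the partial sums, and drop $w$ when $w\equiv1$. The path $X^{w,<j}$ is smooth, because on a bounded interval the $k$-th derivative of $Y^i$ has size $2^{i(k-H)}$ as $i\to-\infty$. If $\tilde X$ is built from an independent copy of $W$, then
\begin{equation}\label{sum}
X^w+\tilde X^{\sqrt{1-w^2}}\overset{\rm law}{=}X,
\end{equation}
and this identity holds layer by layer.

We use the following theorem of Friz and Victoir (\cite[Theorems 35 and 37]{FV10}; see also \cite[Chapter 15]{FVb}). Let $(U,U')$ be a continuous centered Gaussian process on a fixed compact interval, and suppose that the coordinate pairs $(U^k,U'^k)$ are independent. Suppose that the rectangular increments of its covariance satisfy $|R(A)|^\rho\le\omega(A)$, where $\omega$ is a two-dimensional control with $\omega([s,t]^2)\le K(t-s)$, $1\le\rho<2$ and $2\rho<p$. Then $U$ and $U'$ have natural lifts, which are the limits of their piecewise linear approximations, and
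\[
\|d_\alpha(\mathbf U,\mathbf U')\|_{L^q}\le C_{K,\rho}\sqrt q\,\sup|R_{U-U'}|^{\vartheta},\qquad q\ge1,
\]
for some $\vartheta=\vartheta(p,\rho)>0$. Here $R_{U-U'}$ is the covariance of $U-U'$.

\begin{lemma}\label{lift}
If $w,v\in[0,1]^{\mathbb Z}$ vanish on the negative integers, then for $q\ge1$
\[
\|d_{\alpha;[0,17]}(\bX^w,\bX^v)\|_{L^q}\le C\sqrt q\,\Big(\sum_{i\ge0}(w_i-v_i)^24^{-Hi}\Big)^\vartheta.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ with $1\vee\frac1{2H}<\rho<p/2$, and then $0<\beta<2H\rho-1$. Let $R^i$ be the covariance of one coordinate of $Y^i$, and let $\nu_i$ be the measure with density $|\partial_s\partial_tR^i|$. This density is at most $C4^{(1-H)i}1_{|s-t|\le2^{1-i}}$. Hence, for every rectangle $A$,
\[
|R^i(A)|\le\min\big(C4^{-Hi},\nu_i(A)\big),\qquad\nu_i([s,t]^2)\le C2^{(1-2H)i}(t-s).
\]
The nonzero entries of the covariance of $(X^w,X^v)$ have increments $\sum_{i\ge0}c_iR^i(A)$ with $c_i\in[0,1]$. By H\"older's inequality,
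\[
\Big|\sum_ic_iR^i(A)\Big|^\rho\le C\sum_{i\ge0}2^{\beta i}4^{-Hi(\rho-1)}\nu_i(A)=:\omega(A).
\]
We have $\omega([s,t]^2)\le C\sum_{i\ge0}2^{(\beta+1-2H\rho)i}(t-s)\le C(t-s)$. So $\omega$ is a finite absolutely continuous measure, and in particular a control. Finally, the covariance of $X^w-X^v$ is bounded by $C\sum(w_i-v_i)^24^{-Hi}$.
\end{proof}

For general $w$, put $\bX^w=T_{X^{w,<0}}\bX^{w,\ge0}$. By the lemma, $\bX^w$ is the limit in probability of $S(X^{w,<k})$ in $d_\alpha$. Consequently
\begin{equation}\label{decomp}
\bX^w=T_{X^{w,<j}}\bX^{w,\ge j}\qquad\text{for every }j.
\end{equation}
Piecewise linear approximation is linear and $T$ is continuous. So for $w\equiv1$ we obtain the canonical lift $\bX$, which for $H=1/2$ is the Stratonovich lift.

\subsection{Comparison with the Scalar Process}

Fix a gauge $N$ and put
\[
m_q=\|N(|b|)\|_{L^q}\in[0,\infty].
\]
By Fubini's theorem, $N(\E[F\mid\mathcal G])\le\E[N(F)\mid\mathcal G]$ for nonnegative random functions $F$ and any $\sigma$-field $\mathcal G$. We refer to this as Jensen's inequality. It gives
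\begin{equation}\label{ellH}
N(\ell^H)\le Cm_1.
\end{equation}

For $(s,t)\in\Delta$, define the integer $j=j(s,t)\ge3$ by $8\cdot2^{-j}\le t-s<16\cdot2^{-j}$. Let $J=J(s,t)=[k2^{-j},(k+1)2^{-j})$ be the dyadic interval of level $j$ containing $s$. Then
\[
[s,t]\subset\hat J:=[k2^{-j},(k+17)2^{-j}].
\]
Inside $N$, the letters $\ell$, $j$ and $J$ always denote these functions on $\Delta$.

\begin{lemma}\label{dom}
Let $\xi_J\ge0$ be random variables indexed by the dyadic intervals, with $\|\xi_J\|_{L^q}\le a\sqrt q$ for all $q\ge1$. Suppose that the intervals can be divided into $K$ classes so that the variables within each class are independent. Then
\[
\|N(\ell^H\xi_J)\|_{L^q}\le CKa\,m_q\qquad(q\ge1).
\]
\end{lemma}

\begin{proof}
The boxes $Q_J=J\times(2|J|,4|J|]$ are disjoint and have measure $1/4$. Let $\gamma_J$ be the first coordinate of $2W(Q_J)$. These are independent standard normal variables.

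Fix $(s,t)$ and $J=J(s,t)$. For $(u,r)\in Q_J$ we have $|s-u|\le r/2$ and $t-u\ge7|J|>r$. Hence
\[
c_{s,t}:=\E[(b_t-b_s)\gamma_J]=-2\int_{Q_J}r^H\phi\Big(\frac{s-u}r\Big)\frac{du\,dr}{r^2}
\]
satisfies $|c_{s,t}|\ge\ell^H/C$. Write $b_t-b_s=c_{s,t}\gamma_J+U$. The variable $\gamma_J$ is independent of $(U,(\gamma_{J'})_{J'\ne J})$. Let $\mathcal G$ be generated by all the $|\gamma_{J'}|$. Averaging over the sign of $\gamma_J$ gives
\[
\E\big[\,|b_t-b_s|\,\big|\,\mathcal G\big]\ge|c_{s,t}||\gamma_J|\ge\ell^H|\gamma_J|/C.
\]
The field $\mathcal G$ does not depend on $(s,t)$. So Jensen's inequality and (\ref{ellH}) yield
\[
\|N(\ell^H(1+|\gamma_J|))\|_{L^q}\le Cm_q.
\]

By Markov's inequality, $\Pb(\xi_J>eau)\le e^{-u^2}$ for $u\ge1$. Thus $\xi_J$ is stochastically dominated by $2ea(1+|\gamma_J|)$. Within one class, independence allows us to realize all these dominations simultaneously, by the quantile coupling. Monotonicity of $N$ now gives the bound $Ca\,m_q$ for each class, and we sum over the classes.
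\end{proof}

We apply this first to the layers coarser than $J$, and then to the finer ones.

\begin{lemma}\label{coarse}
For $J$ of level $j$, put $\zeta_J=|J|^{2-H}\sum_{i<j}|\ddot Y^i|_{\hat J}$. Then $\|N(\ell^H\zeta_J)\|_{L^q}\le Cm_q$. Moreover, for any weights $w$ and $f=X^{w,<j(s,t)}$,
\begin{equation}\label{taylor}
\ell|\dot f|_{[s,t]}\le|f_t-f_s|+C\ell^H\zeta_J.
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge1$, let $\zeta^n_J$ be the term $i=j-n$. By (\ref{scaling}), $\|\zeta^n_J\|_{L^q}\le C2^{-n(2-H)}\sqrt q$. For fixed $n$, intervals of different levels use different layers. Intervals of the same level use disjoint regions of the noise once their indices $k$ differ by at least $18+2^{n+1}$. So Lemma \ref{dom} applies with $K=18+2^{n+1}$. The resulting series $\sum_n2^n2^{-n(2-H)}$ converges because $H<1$.

Inequality (\ref{taylor}) follows from $\ell|\dot f|_{[s,t]}\le|f_t-f_s|+\ell^2|\ddot f|_{[s,t]}$.
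\end{proof}

\begin{lemma}\label{fine}
There is a finite function $\tau$ on $(0,1]$, independent of $N$, with $\tau(0+)=0$ and the following property. For each $j$, let $w^j,v^j\in[0,1]^{\mathbb Z}$ satisfy $|w^j_i-v^j_i|\le\epsilon(1+i-j)$ for $i\ge j$. For $J$ of level $j$, put
\[
\xi_J=|J|^{\alpha-H}d_{\alpha;\hat J}\big(\bX^{w^j,\ge j},\bX^{v^j,\ge j}\big).
\]
Then $\|N(\ell^H\xi_J)\|_{L^q}\le\tau(\epsilon)m_q$ for all $q\ge1$.
\end{lemma}

\begin{proof}
Fix $M\ge1$, and measure distances in $|J|^{\alpha-H}d_{\alpha;\hat J}$. Let $\xi'_J$ be the distance between the lifts of $X^{w^j,[j,j+M)}$ and $X^{v^j,[j,j+M)}$. Let $\xi^n_J(w)$ be the distance between the lifts of $X^{w^j,[j,j+n)}$ and $X^{w^j,[j,j+n+1)}$, and define $\xi^n_J(v)$ likewise. Then
\[
\xi_J\le\xi'_J+\sum_{n\ge M}\big(\xi^n_J(w)+\xi^n_J(v)\big).
\]
By (\ref{scaling}) and Lemma \ref{lift},
\[
\|\xi'_J\|_{L^q}\le C\epsilon^{2\vartheta}\sqrt q,\qquad\|\xi^n_J\|_{L^q}\le C4^{-H\vartheta n}\sqrt q.
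\]
The variable $\xi^n_J$ depends only on the noise in
\[
[(k-1)2^{-j},(k+18)2^{-j}]\times(2^{-j-n-1},2^{-j}].
\]
These regions are disjoint when $j$ is fixed modulo $n+1$ and $k$ is fixed modulo $20$. So $20(n+1)$ classes suffice for $\xi^n$, and similarly $20M$ classes suffice for $\xi'$. Lemma \ref{dom} gives the claim with
\[
\tau(\epsilon)=C\inf_{M\ge1}\Big(M\epsilon^{2\vartheta}+\sum_{n\ge M}(n+1)4^{-H\vartheta n}\Big).
\]
\end{proof}

\begin{theorem}\label{comparison}
For every gauge $N$, every $q\ge1$ and all weights $w\in[0,1]^{\mathbb Z}$,
\[
\|N(\Omega(\bX^w))\|_{L^q}\le C\,\|N(|b|)\|_{L^q},
\]
where $C$ does not depend on $N$, $q$ or $w$. In particular,
\[
\|N(|b|)\|_{L^q}\le\|N(\|\bX\|)\|_{L^q}\le\|N(\Omega(\bX))\|_{L^q}\le C\,\|N(|b|)\|_{L^q}.
\]
\end{theorem}

\begin{proof}
With $j=j(s,t)$, put
\[
\Theta^w_{s,t}=\Omega(\bX^{w,\ge j})_{s,t}+\ell|\dot X^{w,<j}|_{[s,t]}.
\]
By (\ref{decomp}) and (\ref{T1}), $\Omega(\bX^w)\le C\Theta^w$. Let $\xi_J$ be as in Lemma \ref{fine}, with $w^j=w$, $v^j=0$ and $\epsilon=1$. Since $|J|\le\ell$, we have $\Omega(\bX^{w,\ge j})_{s,t}\le\ell^H\xi_J$. Hence the increment of $X^{w,<j}$ over $[s,t]$ is at most $|X^w_t-X^w_s|+\ell^H\xi_J$ in norm, and (\ref{taylor}) gives
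\[
\Theta^w\le|X^w|+2\ell^H\xi_J+C\ell^H\zeta_J.
\]
By (\ref{sum}) and Jensen's inequality, $\|N(|X^w|)\|_{L^q}\le\|N(|X|)\|_{L^q}\le d\,m_q$. Lemmas \ref{coarse} and \ref{fine} bound the other two terms. We conclude that
\begin{equation}\label{Theta}
\|N(\Theta^w)\|_{L^q}\le Cm_q.
\end{equation}
\end{proof}

\begin{remark}
The theorem is not true of all Gaussian rough paths. For a planar Brownian bridge and $N(F)=F_{0,1}$, the increment vanishes and the area does not.
\end{remark}

\subsection{Short Intervals and Cameron--Martin Paths}

We recall some facts about a lower semicontinuous seminorm $Q:C[0,1]\to[0,\infty]$; see \cite{Bo} and \cite[Chapter 3]{LT}. The event $\{Q(b)<\infty\}$ has probability $0$ or $1$. In the second case $\E Q(b)<\infty$, and
\begin{equation}\label{borell}
\|Q(b)\|_{L^q}\le\E Q(b)+C\sqrt q\,\sup_\lambda\|\lambda(b)\|_{L^2},
\end{equation}
where $\lambda$ runs over the continuous linear functionals with $|\lambda|\le Q$.

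\begin{definition}
A gauge is admissible if $N(|b|)<\infty$ almost surely, or equivalently if $m_1<\infty$.
\end{definition}

For an admissible gauge, (\ref{ellH}) gives
\begin{equation}\label{smooth}
N_\delta(\ell^\beta)\le\delta^{\beta-H}N(\ell^H)\to0\qquad(\delta\to0,\ \beta>H).
\end{equation}

Let $\cH$ be the Cameron--Martin space of $X$. It contains all smooth paths starting at $0$, and its elements have a Young lift. It is known \cite{FV07}, \cite[Chapter 15]{FVb} that $\varepsilon\bX$ satisfies the large deviation principle in $(\cC(\R^d),d_\alpha)$, with speed $\varepsilon^{-2}$ and good rate function
\[
\cI(\bx)=\tfrac12|h|_\cH^2\ \text{ if }\bx=S(h),\ h\in\cH,\qquad\cI(\bx)=\infty\ \text{ otherwise}.
\]
We write $K_a=\{\cI\le a\}$. This set is $d_\alpha$-compact.

\begin{proposition}\label{tail}
Let $N$ be admissible. There are numbers $\sigma_\delta>0$, tending to $0$ with $\delta$, such that for all $r>0$ and $h\in\cH$,
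\begin{align}
\limsup_{\varepsilon\to0}\varepsilon^2\log\Pb\big(N_\delta(\Omega(\varepsilon\bX))>r\big)&\le-(r/\sigma_\delta)^2,\label{tail1}\\
N_\delta(\Omega(S(h)))&\le\sigma_\delta|h|_\cH.\label{tail2}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma'_\delta$ be the supremum in (\ref{borell}) for $Q(x)=N_\delta(|x|)$. We claim that $\sigma'_\delta\to0$.

Suppose not. Then there are $c>0$ and functionals $\lambda_k$ with $|\lambda_k(x)|\le N_{1/k}(|x|)$ and $\|\lambda_k(b)\|_{L^2}\ge c$. For fixed $u$, the function $R_u(s)=\E[b_sb_u]$ is H\"older of order $2H\wedge1>H$. By (\ref{smooth}),
\[
\E[\lambda_k(b)b_u]=\lambda_k(R_u)\to0.
\]
The variables $\lambda_k(b)$ are bounded in $L^2$ and lie in the closed span of the $b_u$. So they tend weakly to $0$, and some subsequence has mutual $L^2$-distances at least $c$. Sudakov's minoration gives $\E\sup_k\lambda_k(b)=\infty$. This contradicts $\sup_k\lambda_k(b)\le N(|b|)$, and the claim follows.

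Theorem \ref{comparison}, applied to $N_\delta$, and (\ref{borell}) give
\[
\|N_\delta(\Omega(\bX))\|_{L^q}\le C(m_1+\sigma'_\delta\sqrt q).
\]
Put $\sigma_\delta=2eC\sigma'_\delta+\delta$ and $q=(r/(\varepsilon\sigma_\delta))^2$. For small $\varepsilon$ the last bound is at most $r/(e\varepsilon)$. Markov's inequality then bounds the probability in (\ref{tail1}) by $e^{-q}$.

The set $\{\bx:N_\delta(\Omega(\bx))>r\}$ is $d_\alpha$-open. If it contains $S(h)$, the large deviation lower bound and (\ref{tail1}) give $\frac12|h|_\cH^2\ge(r/\sigma_\delta)^2$. This proves (\ref{tail2}).
\end{proof}

\section{Regularity of Solutions of Rough Differential Equations}

\begin{theorem}\label{regularity}
If $N$ is admissible, then $N(\|\bF(\bX)\|)<\infty$ almost surely. In particular, the solution of (\ref{rde}) driven by $\bX$ satisfies $N(|y|)<\infty$ almost surely.
\end{theorem}

\begin{proof}
Combine (\ref{ito}), (\ref{ellH}) and Theorem \ref{comparison}.
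\end{proof}

We do not need the It\^o map to be continuous for $D_N$. The following weaker property is enough. By (\ref{split}) and (\ref{ito}), if $\|\bx\|_\alpha,\|\bx'\|_\alpha\le R$, then
\begin{align}
D_N(\bF(\bx),\bF(\bx'))\le{}&C_{R,V}\big(N_\delta(\Omega(\bx))+N_\delta(\Omega(\bx'))+N_\delta(\ell)\big)\notag\\
&+\big(1+\delta^{-H}N(\ell^H)\big)\,d_\alpha(\bF(\bx),\bF(\bx')).\label{itoN}
\end{align}

\begin{lemma}\label{cont}
Let $N$ be admissible, $a\ge0$ and $r>0$. There are $\eta_0,\delta_0>0$ such that for each $\delta\le\delta_0$ there is $\eta_1>0$ with the following property:
\[
\bx'\in K_a,\quad d_\alpha(\bx,\bx')<\eta_1,\quad N_\delta(\Omega(\bx))\le\eta_0\quad\Longrightarrow\quad D_N(\bF(\bx),\bF(\bx'))<r.
\]
In particular, $\bF$ is continuous from $(K_a,d_\alpha)$ to $(\cC(\R^e),D_N)$.
\end{lemma}

\begin{proof}
Take $R=1+\sup_{K_a}\|\cdot\|_\alpha$ and $\eta_1\le1$. By (\ref{smooth}) and (\ref{tail2}), we can choose $\eta_0$ and $\delta_0$ so that the first line on the right of (\ref{itoN}) is below $r/2$ for all $\delta\le\delta_0$. Given $\delta$, uniform continuity of $\bF$ makes the second line smaller than $r/2$ for small $\eta_1$. For the last assertion, note that by (\ref{tail2}) every $\bx\in K_a$ satisfies $N_\delta(\Omega(\bx))\le\eta_0$ once $\delta$ is small.
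\end{proof}

\section{On the Support Theorem}

\subsection{The Contribution of Short Intervals}

\begin{lemma}\label{kappa}
Let $N$ be admissible. The decreasing limits
\[
\kappa=\lim_{\delta\to0}N_\delta(\|\bX\|),\qquad\kappa_1=\lim_{\delta\to0}N_\delta(|b|)
\]
are almost surely constant. They also hold in $L^1$, and $\kappa_1\le\kappa\le C\kappa_1$.
\end{lemma}

\begin{proof}
By (\ref{decomp}) and (\ref{T3}), for every fixed integer $i$,
\[
\big|N_\delta(\|\bX\|)-N_\delta(\|\bX^{\ge i}\|)\big|\le\eta N(\Omega(\bX^{\ge i}))+C_\eta|\dot X^{<i}|_{[0,1]}N_\delta(\ell).
\]
Let $\delta\to0$ and then $\eta\to0$. We find that $\kappa$ is a function of the layers of index at least $i$, for every $i$. So it is constant by Kolmogorov's zero--one law. The same argument applies to $\kappa_1$. The remaining assertions follow from dominated convergence and Theorem \ref{comparison} applied to $N_\delta$.
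\end{proof}

\subsection{Removing the Coarse Scales}

To bring $\bX$ close to a given path, we would like to discard its coarse layers without increasing its norm. Anderson's inequality is not available, because $N(\|\bX\|)$ is not a convex function of the noise. For an abrupt cut, Theorem \ref{comparison} loses a constant factor. We therefore remove the layers in many small, widely separated steps. At each scale the process then looks like a contracted copy of $X$.

\begin{lemma}\label{switch}
Let $N$ be admissible, $\eta>0$ and $j_0\ge0$. There is $\theta\in[0,1]^{\mathbb Z}$, with $\theta_i=0$ for $i<j_0$ and $\theta_i=1$ for all large $i$, such that
\[
\E N\big((\|\bX^\theta\|-\|\bX\|)^+\big)\le\eta.
\]
\end{lemma}

\begin{proof}
Fix an integer $L\ge1$. We choose $j_0<j_1<\dots<j_L$ recursively. Given the earlier ones, put $U_l=\sum_{1\le k<l}|\dot X^{<j_k}|_{[0,1]}$. By (\ref{smooth}), we can take $j_l$ so large that
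\begin{equation}\label{sparse}
\E[U_l]\,N(\ell\,1_{j\ge j_l})\le1/L.
\end{equation}
Define $\theta_i=L^{-1}\#\{1\le k\le L:j_k\le i\}$. With $j=j(s,t)$, put
\[
G_{s,t}=d\big(\theta_j\bX_{s,t},\bX^\theta_{s,t}\big).
\]
Since $\theta_j\le1$, we have $(\|\bX^\theta\|-\|\bX\|)^+\le G$.

We apply (\ref{T2}), with a parameter $\eta'$, to
\[
\bx=\theta_j\bX^{\ge j},\quad f=\theta_jX^{<j},\qquad\by=\bX^{\theta,\ge j},\quad g=X^{\theta,<j}.
\]
This gives
\begin{equation}\label{G}
G\le\eta'\,\Theta^1+C_{\eta'}\big(\ell^H\xi_J+\ell|\dot f-\dot g|_{[s,t]}\big).
\end{equation}
Here $\Theta^1$ is $\Theta^w$ for $w\equiv1$, and $\xi_J$ is as in Lemma \ref{fine} with $w^j=\theta$ and $v^j\equiv\theta_j$. Since $|\theta_i-\theta_j|\le|i-j|/L$, that lemma gives $\E N(\ell^H\xi_J)\le\tau(1/L)m_1$.

It remains to treat $f-g$. Let $l=L\theta_j$. If $l=0$, then $f=g$. Otherwise $j_l\le j$ and
\[
L(f-g)=\sum_{k=1}^lX^{<j_k}.
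\]
Split $X$ into the independent blocks
\[
B^1=X^{<j_1},\qquad B^k=X^{[j_{k-1},j_k)}\quad(2\le k\le L),\qquad B^{L+1}=X^{\ge j_L}.
\]
The derivative of $L(f-g)-B^l$ is bounded by $2U_l$. Inequality (\ref{taylor}) applies to $B^l$, because $B^l$ involves only layers of index below $j$. Therefore
\[
L\,\ell|\dot f-\dot g|_{[s,t]}\le\max_k|B^k_t-B^k_s|+C\ell^H\zeta_J+2\sum_{k=1}^LU_k\,\ell\,1_{j\ge j_k}.
\]
For independent random signs $\epsilon_k$, the sum $\sum_k\epsilon_kB^k$ has the law of $X$. On $\Delta$ we have $\max_k|B^k|\le\E_\epsilon|\sum_k\epsilon_kB^k|$. By Jensen's inequality, $\E N(\max_k|B^k|)\le d\,m_1$. Together with Lemma \ref{coarse} and (\ref{sparse}), this yields
\[
\E N\big(\ell|\dot f-\dot g|_{[s,t]}\big)\le(Cm_1+2)/L.
\]
Inserting these bounds and (\ref{Theta}) in (\ref{G}), we obtain
\[
\E N(G)\le C\eta'm_1+C_{\eta'}\big(\tau(1/L)m_1+(Cm_1+2)/L\big).
\]
Choose $\eta'$ small and then $L$ large.
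\end{proof}

The space $\cH$ consists of the paths
\[
h_t=\int r^H\Big[\phi\Big(\frac{t-u}r\Big)-\phi\Big(\frac{-u}r\Big)\Big]k(u,r)\,\frac{du\,dr}{r^2},\qquad k\in L^2(r^{-2}du\,dr;\R^d).
\]
Let $\cH_0$ be the dense subspace obtained from those $k$ which vanish for small $r$. Its elements are smooth.

\begin{proposition}\label{positive}
Let $N$ be admissible, $h\in\cH_0$ and $\eta>0$. For all small enough $\delta$ and all $\eta_1>0$, the following hold simultaneously with positive probability:
\[
d_\alpha(\bX,S(h))<\eta_1,\qquad N_\delta(\|\bX\|)\le\kappa+4\eta,\qquad N_\delta(\Omega(\bX))\le C\kappa+\eta.
\]
\end{proposition}

\begin{proof}
Take $\delta$ so small that $\Pb(N_\delta(\|\bX\|)>\kappa+\eta)\le1/8$. Further smallness conditions appear below; they depend only on $N$, $h$ and $\eta$. By continuity of $T$, there is $\eta_2\in(0,1)$ such that
\[
\|\mathbf z\|_\alpha<\eta_2,\quad|\dot g-\dot h|_{[0,1]}<\eta_2\quad\Longrightarrow\quad d_\alpha(T_g\mathbf z,S(h))<\eta_1.
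\]
Choose $j_0$ with two properties. First, the kernel $k$ of $h$ vanishes for $r\le2^{-j_0}$. Secondly, $\E\|\bX^w\|_\alpha\le\eta_2/8$ for all $w$ vanishing below $j_0$; this is possible by Lemma \ref{lift}. Take $\theta$ from Lemma \ref{switch} with $\eta/8$ in place of $\eta$, and put $\bZ=\bX^\theta$. By Markov's inequality and Theorem \ref{comparison}, with probability at least $1/2$,
\begin{equation}\label{event}
\|\bZ\|_\alpha<\eta_2,\qquad N_\delta(\|\bZ\|)\le\kappa+2\eta,\qquad N_\delta(\Omega(\bZ))\le C\,\E N_\delta(|b|).
\end{equation}

Let $g=\tilde X^{\sqrt{1-\theta^2}}$ be built from an independent copy of $W$. This is a smooth Gaussian path. By (\ref{sum}), $\bX'=T_g\bZ$ has the law of $\bX$. All layers of index below $j_0$ enter $g$ with weight one. So $h$ lies in the Cameron--Martin space of $g$, and hence in the support of its law in $C^1[0,1]$. By independence, (\ref{event}) and $|\dot g-\dot h|_{[0,1]}<\eta_2$ hold together with positive probability.

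On this event $d_\alpha(\bX',S(h))<\eta_1$. Put $A=1+|\dot h|_{[0,1]}$. By (\ref{T3}) and (\ref{T1}), for any $\eta'>0$,
\begin{align*}
N_\delta(\|\bX'\|)&\le\kappa+2\eta+C\eta'm_1+C_{\eta'}A\,N_\delta(\ell),\\
N_\delta(\Omega(\bX'))&\le C\,\E N_\delta(|b|)+CA\,N_\delta(\ell).
\end{align*}
Fix $\eta'$ with $C\eta'm_1\le\eta$. As $\delta\to0$, we have $N_\delta(\ell)\to0$ and $\E N_\delta(|b|)\to\kappa_1\le\kappa$. The two remaining bounds follow for small $\delta$.
\end{proof}

\subsection{Support Theorem for Arbitrary Gauges}

The support of a law for $D_N$ is the set of points all of whose open balls have positive probability. If $N$ is not admissible, we put $\kappa_1=\infty$.

\begin{theorem}\label{support}
Let $N$ be a gauge.

(i) If $N$ is admissible, then for every $h\in\cH$,
\[
\operatorname{ess\,inf}\,d_N(\bX,S(h))=\operatorname{ess\,inf}\,D_N(\bX,S(h))=\kappa.
\]

(ii) If $\kappa_1=0$, the support of the law of $\bF(\bX)$ for $D_N$ is the $D_N$-closure of $\bF(S(\cH))$, and this set has probability one. In particular, the support of $\bX$ is the closure of $S(\cH)$.

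(iii) If $\kappa_1>0$, every open $d_N$-ball of radius $\kappa_1/\sqrt2$ has probability zero for the law of $\bX$. The support is then empty.

\noindent Thus the support theorem holds for $\bX$ if and only if $N_\delta(|b|)\to0$ almost surely.
\end{theorem}

\begin{proof}
We first note that it is enough to consider balls centered at $S(h)$ or $\bF(S(h))$ with $h\in\cH_0$. Indeed, let $h_n\in\cH_0$ tend to $h$ in $\cH$. The lifts $S(h_n)$ lie in a compact set $K_a$, whose elements are determined by their first level. Hence $S(h_n)\to S(h)$ in $d_\alpha$. By Lemma \ref{cont}, $\bF(S(h_n))\to\bF(S(h))$ in $D_N$, and this includes the case where $\bF$ is the identity.

(i) We have $d_N(\bX,S(h))\ge N_\delta(\|\bX\|)-N_\delta(\|S(h)\|)$. By (\ref{tail2}), the right side tends to $\kappa$ almost surely. Conversely, on the event of Proposition \ref{positive}, (\ref{split}) and (\ref{tail2}) give
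\[
D_N(\bX,S(h))\le\kappa+4\eta+\sigma_\delta|h|_\cH+\big(1+\delta^{-H}N(\ell^H)\big)\eta_1.
\]
Choose $\eta$, then $\delta$, then $\eta_1$ small.

(ii) Here $N$ is admissible and $\kappa=0$. Given $h\in\cH_0$ and $r>0$, take $\eta_0$ and $\delta_0$ from Lemma \ref{cont}, with $a=\cI(S(h))$. Apply Proposition \ref{positive} with $\eta=\eta_0$, a small $\delta\le\delta_0$, and the $\eta_1$ supplied by the lemma. We obtain
\[
\Pb\big(D_N(\bF(\bX),\bF(S(h)))<r\big)>0.
\]
So the closure of $\bF(S(\cH))$ is contained in the support.

For the reverse inclusion, $X^{<n}$ is smooth and hence belongs to $\cH$. We know that $S(X^{<n})\to\bX$ in $d_\alpha$ in probability. By Theorem \ref{comparison},
\[
\E N_\delta(\Omega(\bX))+\sup_n\E N_\delta(\Omega(S(X^{<n})))\le C\,\E N_\delta(|b|)\to0\qquad(\delta\to0).
\]
Inequality (\ref{itoN}) now shows that $D_N(\bF(S(X^{<n})),\bF(\bX))\to0$ in probability. Hence $\bF(\bX)$ lies almost surely in the closure of $\bF(S(\cH))$.

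(iii) If such a ball had positive probability, two independent copies of $\bX$ would both lie in it with positive probability. Their first coordinates would then satisfy $N(|b-\tilde b|)<\sqrt2\,\kappa_1$. But $b-\tilde b$ has the law of $\sqrt2\,b$, and $N(|b|)\ge\kappa_1$ almost surely.
\end{proof}

\section{Large deviations results}

\subsection{Schilder and Freidlin--Wentzell Theorems for Arbitrary Gauges}

The path $\bF(\varepsilon\bX)$ is the lifted solution of
\[
dy=V_0(y)\,dt+\varepsilon\sum_iV_i(y)\,d\bX^i.
\]
For $H=1/2$ this is the Stratonovich equation with small noise. Put
\[
\cI_\bF(\by)=\inf\big\{\tfrac12|h|_\cH^2:\bF(S(h))=\by\big\}.
\]
The topology of $D_N$ need not be separable. We therefore state the bounds for sets which are Borel for $d_\alpha$; these include all $D_N$-balls.

\begin{theorem}\label{ldp}
Let $N$ be admissible. The level sets of $\cI_\bF$ are $D_N$-compact. For every Borel set $A\subset\cC(\R^e)$,
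\begin{align*}
\liminf_{\varepsilon\to0}\varepsilon^2\log\Pb(\bF(\varepsilon\bX)\in A)&\ge-\inf_{A^\circ}\cI_\bF,\\
\limsup_{\varepsilon\to0}\varepsilon^2\log\Pb(\bF(\varepsilon\bX)\in A)&\le-\inf_{\bar A}\cI_\bF,
\end{align*}
where the interior and the closure are taken for $D_N$. In particular, $\varepsilon\bX$ satisfies the large deviation principle for $D_N$ with good rate function $\cI$. If $N$ is not admissible, this principle fails.
\end{theorem}

\begin{proof}
By compactness of the sets $K_a$, a finite infimum in the definition of $\cI_\bF$ is attained. So $\{\cI_\bF\le a\}=\bF(K_a)$, and this set is $D_N$-compact by Lemma \ref{cont}.

Given $a\ge0$ and $r>0$, take $\eta_0$ and $\delta_0$ from Lemma \ref{cont}. By (\ref{tail1}), we can fix $\delta\le\delta_0$ such that
\[
E_\varepsilon=\{N_\delta(\Omega(\varepsilon\bX))>\eta_0\}\quad\text{satisfies}\quad\Pb(E_\varepsilon)\le e^{-(a+1)/\varepsilon^2}
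\]
for small $\varepsilon$. Let $\eta_1$ be the number that the lemma associates with this $\delta$.

For the lower bound, suppose that $A$ contains the $D_N$-ball of radius $r$ around $\bF(S(h))$, and take $a=\frac12|h|_\cH^2$. Then
\[
\Pb(\bF(\varepsilon\bX)\in A)\ge\Pb\big(d_\alpha(\varepsilon\bX,S(h))<\eta_1\big)-\Pb(E_\varepsilon).
\]
By the large deviation principle for $d_\alpha$, the right side is at least $e^{-(a+o(1))/\varepsilon^2}$.

For the upper bound, let $0\le a<\inf_{\bar A}\cI_\bF$. The compact set $\bF(K_a)$ does not meet $\bar A$, so it is at $D_N$-distance at least some $r>0$ from $A$. Then
\[
\Pb(\bF(\varepsilon\bX)\in A)\le\Pb\big(d_\alpha(\varepsilon\bX,K_a)\ge\eta_1\big)+\Pb(E_\varepsilon)\le e^{-(a-o(1))/\varepsilon^2}.
\]

If $N$ is not admissible, then $N(\|\varepsilon\bX\|)=\infty$ almost surely. The unit ball around the constant path then has probability zero, although its center has rate zero.
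\end{proof}

\subsection{The Critical Norms}

\begin{corollary}
Let $\varphi$ be positive and continuous on $(0,1]$, and put
\[
\Lambda=\limsup_{u\to0}\frac{u^H\sqrt{2\log(1/u)}}{\varphi(u)}.
\]
For the distance $d_\alpha+d_\varphi$, Schilder's theorem holds for $\bX$ if and only if $\Lambda<\infty$, and the support theorem holds if and only if $\Lambda=0$. Under the respective condition, each theorem also holds for $\bF(\bX)$.
\end{corollary}

\begin{proof}
The uniform modulus of continuity of $b$ \cite[Chapter 7]{MR} shows that $\Lambda<\infty$ implies admissibility and $\kappa_1\le\Lambda$. Conversely, the increments of $b$ over the intervals $[ku,(k+1)u]$ are at mutual $L^2$-distance at least $u^H/C$. By Sudakov's minoration, $\E N_\delta(|b|)\ge\Lambda/C$ for every $\delta$. Now apply Theorems \ref{support} and \ref{ldp}.
\end{proof}

\begin{corollary}
Let $H=1/2$ and $\varphi(u)=\sqrt{2u\log(e/u)}$. The Schilder and Freidlin--Wentzell theorems hold for $d_\varphi$. For every $h\in\cH$, the probability $\Pb(d_\varphi(\bX,S(h))<r)$ is zero if $r\le1$ and positive if $r>1$.
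\end{corollary}

\begin{proof}
Only $\kappa=1$ remains to be checked. This is the exact modulus of Baldi and Chaleyat-Maurel \cite{BC}, and we recall the argument. L\'evy's theorem gives $\kappa\ge1$. Since $\|S(h)_{s,t}\|\le|h|_\cH$, the large deviation upper bound gives
\[
\Pb\Big(\sup_{s<t}\|\bX_{s,t}\|\ge u\Big)\le e^{-(1-o(1))u^2/2}\qquad(u\to\infty).
\]
Fix $c>1$. The intervals with length in $(c^{-k-1},c^{-k}]$ are each contained in one of $O(c^k)$ fixed intervals of length $c^{1-k}$. By scaling and the Borel--Cantelli lemma, for large $k$ the oscillation of $\bX$ on each of these is at most $c\sqrt{2c^{1-k}k\log c}$. Hence $\kappa\le c^2$, and we let $c\to1$.
\end{proof}

\begin{corollary}
Let $H\in(1/4,1)$. Let $N$ be the Besov--Orlicz gauge of Example \ref{examples}(ii), or the $\psi$-variation gauge with $\psi(x)=x^{1/H}(\log\log(1/x))^{-1/(2H)}$ near $0$. Then $N(\|\bF(\bX)\|)<\infty$ almost surely, and the Schilder and Freidlin--Wentzell theorems hold for $D_N$.
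\end{corollary}

\begin{proof}
The first gauge is admissible by \cite{CKR}. The second is admissible by Taylor's theorem \cite{Ta} for $H=1/2$, and by \cite{FO} in general. Apply Theorems \ref{regularity} and \ref{ldp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Baldi, P.; Chaleyat-Maurel, M.: Sur l'\'equivalent du module de continuit\'e des processus de diffusion. S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, 404--427, 1987.

\bibitem{BL} Ben Arous, G.; Ledoux, M.: Schilder's large deviation principle without topology. Pitman Res. Notes Math. Ser. 284, 107--121, 1993.

\bibitem{Bo} Bogachev, V.: Gaussian Measures. American Mathematical Society, 1998.

\bibitem{CKR} Ciesielski, Z.; Kerkyacharian, G.; Roynette, B.: Quelques espaces fonctionnels associ\'es \`a des processus gaussiens. Studia Math. 107, 171--204, 1993.

\bibitem{CM} Cioczek-Georges, R.; Mandelbrot, B.: Alternative micropulses and fractional Brownian motion. Stochastic Process. Appl. 64, 143--152, 1996.

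\bibitem{CHS} \v{C}oupek, P.; Hendrych, F.; Slav\'ik, J.: Differential equations driven by Besov--Orlicz paths. arXiv:2406.02793.

\bibitem{CQ} Coutin, L.; Qian, Z.: Stochastic analysis, rough path analysis and fractional Brownian motions. Probab. Theory Related Fields 122, 108--140, 2002.

\bibitem{ENO} Eddahbi, M.; N'zi, M.; Ouknine, Y.: Grandes d\'eviations des diffusions sur les espaces de Besov--Orlicz et application. Stochastics Stochastics Rep. 65, 299--315, 1999.

\bibitem{FO} Friz, P.; Oberhauser, H.: Isoperimetry and rough path regularity. arXiv:0711.0163.

\bibitem{FS} Friz, P.; Seeger, B.: Besov rough path analysis. arXiv:2105.05978.

\bibitem{FV05} Friz, P.; Victoir, N.: Approximations of the Brownian rough path with applications to stochastic analysis. Ann. Inst. H. Poincar\'e Probab. Statist. 41, 2005. arXiv:math/0308238.

\bibitem{FV07} Friz, P.; Victoir, N.: Large deviation principle for enhanced Gaussian processes. Ann. Inst. H. Poincar\'e Probab. Statist. 43, 2007. arXiv:math/0512213.

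\bibitem{FV10} Friz, P.; Victoir, N.: Differential equations driven by Gaussian signals. Ann. Inst. H. Poincar\'e Probab. Statist. 46, 2010. Numbering as in arXiv:0707.0313.

\bibitem{FVb} Friz, P.; Victoir, N.: Multidimensional Stochastic Processes as Rough Paths. Cambridge University Press, 2010.

\bibitem{Gu} Gupta, A.: A direct approach to rough paths in time-weighted Besov spaces. arXiv:2609.28548.

\bibitem{HSD} Hoffmann-J{\o}rgensen, J.; Shepp, L.; Dudley, R.: On the lower tail of Gaussian seminorms. Ann. Probab. 7, 319--342, 1979.

\bibitem{LQZ} Ledoux, M.; Qian, Z.; Zhang, T.: Large deviations and support theorem for diffusion processes via rough paths. Stochastic Process. Appl. 102, 265--283, 2002.

\bibitem{LT} Ledoux, M.; Talagrand, M.: Probability in Banach Spaces. Springer, 1991.

\bibitem{Ly} Lyons, T.: Differential equations driven by rough signals. Rev. Mat. Iberoamericana 14, 215--310, 1998.

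\bibitem{MR} Marcus, M.; Rosen, J.: Markov Processes, Gaussian Processes, and Local Times. Cambridge University Press, 2006.

\bibitem{Me} Mellouk, M.: Support des diffusions dans les espaces de Besov--Orlicz. C. R. Acad. Sci. Paris S\'er. I Math. 319, 261--266, 1994.

\bibitem{MS94} Millet, A.; Sanz-Sol\'e, M.: A simple proof of the support theorem for diffusion processes. S\'eminaire de Probabilit\'es XXVIII, Lecture Notes in Math. 1583, 36--48, 1994.

\bibitem{MS06} Millet, A.; Sanz-Sol\'e, M.: Large deviations for rough paths of the fractional Brownian motion. arXiv:math/0412200.

\bibitem{Ta} Taylor, S. J.: Exact asymptotic estimates of Brownian path variation. Duke Math. J. 39, 219--241, 1972.

\end{thebibliography}
\end{document}
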